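\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\D}{{\mathcal D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\FF}{{\mathcal F}_{\mathrm{fin}}(\D)}
\newcommand{\Bbs}{B_{\mathrm{bs}}}
\newcommand{\Go}{\Gamma_{X,0}}
\newcommand{\Hr}{{\mathcal H}_\rho}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\ho}{\mathbin{\widehat\otimes}}
\newcommand{\wick}[2]{{:}\,#1^{\otimes #2}{:}}
\newenvironment{pf}{\noindent{\it Proof}. }{\quad$\blacksquare$\par\vspace{2mm}}

\begin{document}

\begin{center}
\LARGE\bf An Elementary Approach\\[2mm]
to the Spectral Representation\\[2mm]
of Correlation Measures
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
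\end{center}
\vspace{5mm}

\begin{center}\bf Abstract\end{center}
{\small\noindent
Let $\rho$ be a normalized, $\star$-positive definite measure on the finite
configurations in a manifold $X$, whose mass on the $n$-point configurations in
any compact set grows at most exponentially in $n$. Berezansky, Kondratiev, Kuna
and Lytvynov diagonalized the operators of $\star$-convolution with test
functions in the Hilbert space $\Hr$ defined by $\rho$. Under a further smallness
assumption, they showed that the spectral measure is a point process $\mu$ with
correlation measure $\rho$, and that the diagonalizing unitary is Lenard's
$K$-transform. We give a short proof of these results which does not need the
smallness assumption. It starts from the observation that a nonnegative function
of a finite configuration is a limit of sums of $\star$-squares. Because of this,
the local distributions of $\mu$ can be read off from Hamburger moment problems
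in a single variable, the number of points in a compact set. The statements about
operators then follow from the lemma that proves the uniqueness of $\mu$.

\vspace{3mm}\noindent
2020 {\it Mathematics Subject Classification}. Primary 60G55, 44A60. Secondary
47B25.\par}

\section{Introduction}

A configuration in a Riemannian manifold $X$ is a subset of $X$ which meets every
compact set in finitely many points. We write $\Gamma_X$ for the space of
configurations and $\Go$ for the space of finite ones. A probability measure
$\mu$ on $\Gamma_X$, that is, a simple point process, is often described through
its correlation measure $\rho$ on $\Go$. The two are related by
\begin{equation}\label{corr}
\int_{\Go}G\,d\rho=\int_{\Gamma_X}KG\,d\mu,\qquad
(KG)(\gamma):=\sum_{\eta\subset\gamma,\ |\eta|<\infty}G(\eta),
\end{equation}
for all measurable $G\ge0$. The operator $K$ is the $K$-transform of A.~Lenard
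\cite{Len1,Len2}.

Which measures $\rho$ arise in this way? The first answers are due to Lenard
\cite{Len2} and O.~Macchi \cite{Mac}. Yu.~Kondratiev and T.~Kuna \cite{KK}
introduced the convolution $\star$ that $K$ turns into the pointwise product, and
gave a criterion based on the inequality
$\int G\star\overline G\,d\rho\ge0$.

This inequality defines a Hilbert space $\Hr$. In \cite{BKKL}, Yu.~Berezansky,
Yu.~Kondratiev, T.~Kuna and E.~Lytvynov studied the operators
$A_\fii G=\fii\star G$ in $\Hr$, where $\fii\in\D:=C_0^\infty(X)$. Their main
result has two parts. First, under a local exponential bound on $\rho$, these
operators are essentially selfadjoint and are diagonalized by an explicit unitary
onto $L^2(\D',\mu)$, for a probability measure $\mu$ on the distributions
\cite[Theorem~1]{BKKL}. Second, if $\rho$ is also small enough on small open
sets, then $\mu(\Gamma_X)=1$, so that the unitary is $K$ and \eqref{corr} holds
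\cite[Theorem~2]{BKKL}. The first part is proved by means of analytic vectors and
the projection spectral theorem for nuclear riggings. The second is proved by
comparing $\mu$, on each small set, with a signed measure given by an
inclusion--exclusion series.

The spectral method was pursued in \cite{Ber,BM}. E.~Lytvynov and L.~Mei
\cite{LM} extended the result to locally compact spaces and avoided nuclear
spaces. Their proof retains the analytic vectors, the joint resolutions of the
identity and the comparison on small sets, and it uses an existence theorem for
random measures. A smallness assumption is made there too, as it is in the recent
survey \cite{Ly}. Another approach is that of M.~Infusino and T.~Kuna \cite{IK}.
They describe configuration spaces by the nonnegativity of factorial polynomials
and apply an infinite-dimensional moment theorem for semi-algebraic sets
\cite{IKR}. This allows faster growth of the moments, while positivity is assumed
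for certain shifts of the moment sequence as well as for the sequence itself.

Here we prove both parts of the result of \cite{BKKL} without the smallness
assumption. We construct the point process first and treat the operators last.

In Section~2 we show that positivity on $\star$-squares implies positivity on
$G\star H\star H$ for every $G\ge0$ and every real $H$. Thus each $G\ge0$ gives a
solvable moment problem on $\R$, whose variable is the number of points in a
compact set $\Lambda$. Its solution lives on the integers, and the atoms of these
solutions are the probabilities we seek in $\Lambda$.

In Section~3 we prove a uniqueness lemma. It shows that the local measures are
consistent, that $K$ is onto, and that the operators $A_\fii$ are essentially
selfadjoint. Apart from basic measure theory, the whole proof uses Hamburger's
theorem on the line, Kolmogorov's extension theorem, and the range criterion for
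essential selfadjointness. It needs no spectral theorem for families of
operators, no moment theorem in several variables, and no inclusion--exclusion
series.

Several of the ingredients have predecessors. Detecting integer values through
the signs of factorial polynomials is the idea of \cite{IK} mentioned above.
Using determinacy to turn the positivity of a shifted moment sequence into
information on the support is a known device, see \cite{Las,IKR}. So is the
treatment of a moment problem through one determinate variable, see
\cite{Dev,Nus}. The approximation by $\star$-squares is a continuum version of
the fact that a monomial on $\{0,1\}^n$ is its own square (compare Blekherman's
theorem on symmetrized squares, presented in \cite{LPWY}), and it uses the
refining partitions customary in point process theory \cite{DVJ}.

\section{The $\star$-convolution algebra and the associated moment problems on
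the line}

As in \cite{BKKL}, $X$ is a connected, oriented, non-compact smooth Riemannian
manifold, and $\D$ consists of the real smooth functions on $X$ with compact
support. For a Borel set $\Lambda\subset X$, let $\Gamma_\Lambda^{(n)}$ be the
set of $n$-point subsets of $\Lambda$. Its topology and Borel structure come from
$\Lambda^n$ by deleting the diagonals and factoring out the permutations. Thus
$\Go=\bigsqcup_{n\ge0}\Gamma_X^{(n)}$, and for relatively compact $\Lambda$ we
put $\Gamma_\Lambda:=\bigsqcup_{n\ge0}\Gamma_\Lambda^{(n)}$. The space
$\Gamma_X$ carries its usual Borel $\sigma$-algebra ${\mathcal B}(\Gamma_X)$,
which is generated by the maps $\gamma\mapsto\gamma\cap\Lambda\in\Gamma_\Lambda$
with $\Lambda$ compact.

Let $\Bbs$ be the space of bounded complex Borel functions $G$ on $\Go$ that
vanish outside $\bigsqcup_{n\le k}\Gamma_\Lambda^{(n)}$ for some $k$ and some
compact $\Lambda$. For such a function,
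\begin{equation}\label{poly}
|KG(\gamma)|\le\|G\|_\infty(1+|\gamma\cap\Lambda|)^k .
\end{equation}
Let $\FF\subset\Bbs$ consist of those $G$ whose restriction $G^{(n)}$ to each
$\Gamma_X^{(n)}$ is given by a smooth symmetric function on $X^n$ with compact
support. Each $\fii\in\D$ is viewed as an element of $\FF$ vanishing outside
$\Gamma_X^{(1)}$.

The convolution of \cite{KK,BKKL} can be written as
\[
(G\star H)(\eta):=\sum_{\xi\cup\zeta=\eta}G(\xi)H(\zeta),
\]
where $\xi$ and $\zeta$ may overlap. Since the union of sets is commutative and
associative, $\Bbs$ is a commutative algebra with unit
$\Omega:=\one_{\{\varnothing\}}$. Clearly $\FF$ is a subalgebra. Grouping the
pairs of finite subsets of $\gamma$ according to their union gives
\begin{equation}\label{mult}
K(G\star H)=KG\cdot KH .
\end{equation}
Moreover, $K$ is injective on $\Bbs$: if $\eta$ is minimal with $G(\eta)\ne0$,
then $KG(\eta)=G(\eta)\ne0$.

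We say that $G_j\to G$ {\it boundedly} if $G_j\to G$ pointwise and $|G_j|\le F$
for a single $F\in\Bbs$. The product $\star$, being a finite sum at each point,
preserves this convergence. The first lemma is a routine passage from smooth to
Borel functions.

\begin{lem}\label{approx}
If a set ${\mathcal C}\subset\Bbs$ contains $\FF$ and is closed under bounded
convergence, then ${\mathcal C}=\Bbs$.
\end{lem}

\begin{pf}
Fix $k\in\N$ and $\psi\in\D$. For a bounded Borel function $f$ on
$\bigsqcup_{n\le k}X^n$, let $Tf\in\Bbs$ be obtained by symmetrizing $f$ on each
$X^n$ and multiplying by $\psi^{\otimes n}$. The class of $f$ with
$Tf\in{\mathcal C}$ contains the bounded smooth functions and is closed under
pointwise limits of uniformly bounded sequences. Hence it contains the bounded
continuous functions, and then all bounded Borel functions by the monotone class
theorem (see \cite[Ch.~3, Proposition~4.2]{EK}). Every element of $\Bbs$ has the
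form $Tf$ for suitable $k$, $\psi$ and $f$.
\end{pf}

From now on, $\rho$ is a Borel measure on $\Go$ and $\rho(G):=\int G\,d\rho$. We
make the following assumptions, keeping the labels of \cite{BKKL}.

\begin{description}
\item[{\rm(A1)}] {\it Normalization}: $\rho(\{\varnothing\})=1$.
\item[{\rm(A2$'$)}] {\it Local bound}: each compact $\Lambda\subset X$ admits a
constant $C_\Lambda>0$ with $\rho(\Gamma_\Lambda^{(n)})\le C_\Lambda^n$ for all
$n\in\N$.
\item[{\rm(A3)}] {\it Positive definiteness}: $\rho(G\star\overline G)\ge0$ for
all $G\in\FF$.
\end{description}

By dominated convergence and Lemma~\ref{approx}, the inequality in (A3) holds for
all $G\in\Bbs$. The key to the proof is that it implies a stronger one.

\begin{lem}\label{pos}
If $G,H\in\Bbs$ are real and $G\ge0$, then $\rho(G\star H\star H)\ge0$.
\end{lem}

\begin{pf}
Let $\pi_j$ be the finite partition of $\Go$ generated by the first $j$ sets of a
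countable base of its topology. Put $g_B:=\one_B\sqrt G$ and
$S_j:=\sum_{B\in\pi_j}g_B\star g_B$. Then $S_j(\eta)$ is the sum of
$\sqrt{G(\xi)G(\zeta)}$ over the pairs with $\xi\cup\zeta=\eta$ such that $\xi$
and $\zeta$ lie in the same cell of $\pi_j$. For fixed $\eta$ and large $j$, the
finitely many subsets of $\eta$ lie in different cells, and only the pair
$\xi=\zeta=\eta$ remains. Since $0\le S_j\le\sqrt G\star\sqrt G$, it follows that
$S_j\to G$ boundedly. Therefore
\[
\rho(G\star H\star H)=\lim_{j\to\infty}\sum_{B\in\pi_j}
\rho\big((g_B\star H)\star(g_B\star H)\big),
\]
and every term on the right is nonnegative.
\end{pf}

Say that a complex measure $\nu$ on $\R$ has {\it exponential tails} if
$\int e^{\eps|t|}\,|\nu|(dt)<\infty$ for some $\eps>0$. This property is
preserved by linear combinations and by multiplication by polynomials. We need
two classical facts.

\begin{description}
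\item[{\rm(H)}] A linear functional on $\R[t]$ that is nonnegative on squares is
given by integration against a finite positive measure on $\R$. This is
Hamburger's theorem, see \cite[Theorem~X.4]{RS}.
\item[{\rm(U)}] Two complex measures on $\R$ with exponential tails and equal
moments are equal. Indeed, the Fourier transform of their difference is
holomorphic in a strip around $\R$ and has zero Taylor series at the origin.
\end{description}

\begin{prop}\label{local}
For each compact $\Lambda\subset X$, there is a probability measure $\mu_\Lambda$
on $\Gamma_\Lambda$ whose correlation measure is the restriction of $\rho$ to
$\Gamma_\Lambda$.
\end{prop}

\begin{pf}
Let $N:=\one_{\Gamma_\Lambda^{(1)}}$, so that $KN(\gamma)=|\gamma\cap\Lambda|$.
Polynomials in $N$ are formed in the algebra $(\Bbs,\star)$. Throughout the
proof, $G$ is a nonnegative element of $\Bbs$ vanishing outside $\Gamma_\Lambda$.

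{\it Step 1: measures on the line}. By Lemma~\ref{pos} and (H), there is a
positive measure $\nu_G$ on $\R$ such that
\begin{equation}\label{nu}
\int_\R p(t)\,\nu_G(dt)=\rho\big(G\star p(N)\big),\qquad p\in\R[t].
\end{equation}
Suppose that $G(\eta)=0$ for $|\eta|>k$. The function $G\star N^{\star j}$
vanishes unless $\eta\subset\Lambda$ and $|\eta|\le k+j$, and this set has
$\rho$-measure at most $(1+C_\Lambda)^{k+j}$. Being nonnegative, the function is
bounded by its own $K$-transform, which on this set is
\[
KG(\eta)\,|\eta|^j\le\|G\|_\infty2^{k+j}(k+j)^j\le\|G\|_\infty(2e)^{k+j}j!\,.
\]
So the $j$-th moment of $\nu_G$ is at most $c^{j+1}j!$ with $c$ independent of
$j$, and $\int\cosh(\eps t)\,\nu_G(dt)<\infty$ for $0<\eps<1/c$. Thus $\nu_G$ has
exponential tails. By (U), it is determined by \eqref{nu}, and the map
$G\mapsto\nu_G$ is additive and positively homogeneous.

{\it Step 2: definition of $\mu_\Lambda$}. For $m\ge0$ and a Borel set
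$B\subset\Gamma_\Lambda^{(m)}$, put
\[
\mu_\Lambda(B):=\nu_{\one_B}(\{m\}).
\]
We have $0\le\nu_G(\{m\})\le\nu_G(\R)=\rho(G)$. Hence, on each
$\Gamma_\Lambda^{(m)}$, the finitely additive set function $\mu_\Lambda$ is
dominated by the finite measure $\rho$, and so it is countably additive. This
defines a measure on $\Gamma_\Lambda$. Approximating $G$ from below by simple
functions and applying the same bound to the remainder, we get
\begin{equation}\label{atom}
\int G\,d\mu_\Lambda=\nu_G(\{m\})\qquad
\text{if $G$ vanishes outside $\Gamma_\Lambda^{(m)}$.}
\end{equation}

{\it Step 3: the correlation measure of $\mu_\Lambda$}. Let $G$ vanish outside
$\Gamma_\Lambda^{(k)}$, and put $G_m:=\one_{\Gamma_\Lambda^{(m)}}\cdot KG$ for
$m\ge k$. Counting the $m$-point subsets of $\gamma\cap\Lambda$ that contain a
given $k$-point subset, we find
\[
KG_m(\gamma)=KG(\gamma)\binom{|\gamma\cap\Lambda|-k}{m-k}.
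\]
Since $K$ is multiplicative and injective, $G_m=G\star\binom{N-k}{m-k}$. By
\eqref{nu} and (U),
\begin{equation}\label{shift}
\nu_{G_m}(dt)=\binom{t-k}{m-k}\,\nu_G(dt),\qquad m\ge k.
\end{equation}
Both $\nu_{G_m}$ and $\nu_G$ are positive. So, for $\nu_G$-almost every $t$, all
the products $(t-k)(t-k-1)\dotsm(t-m+1)$, $m>k$, are nonnegative. If
$t\notin\{k,k+1,\dots\}$, then no factor is zero, and the product ending with the
first negative factor is negative. Hence $\nu_G$ is concentrated on
$\{k,k+1,\dots\}$. Also, \eqref{shift} gives $\nu_{G_m}(\{m\})=\nu_G(\{m\})$.
Using \eqref{atom} for $G_m$, we obtain
\[
\int KG\,d\mu_\Lambda=\sum_{m\ge k}\nu_{G_m}(\{m\})
=\sum_{m\ge k}\nu_G(\{m\})=\nu_G(\R)=\rho(G).
\]
As $k$ and $G$ are arbitrary, this identifies the correlation measure of
$\mu_\Lambda$. The choice $G=\Omega$ gives $\mu_\Lambda(\Gamma_\Lambda)=1$.
\end{pf}

\section{The point process $\mu$ as a spectral measure}

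Say that a complex measure $\sigma$ on $\Gamma_X$ has {\it exponential tails} if
for each compact $\Lambda$ there is $\eps>0$ with
$\int e^{\eps|\gamma\cap\Lambda|}\,|\sigma|(d\gamma)<\infty$. A probability
measure $\mu$ whose correlation measure is at most $\rho$ has this property,
because for $0<s<1/C_\Lambda$
\begin{equation}\label{tails}
\int(1+s)^{|\gamma\cap\Lambda|}\,\mu(d\gamma)
=\sum_{n\ge0}s^n\int K\one_{\Gamma_\Lambda^{(n)}}\,d\mu
\le\sum_{n\ge0}(sC_\Lambda)^n<\infty .
\end{equation}

\begin{lem}\label{uniq}
Let $\sigma$ be a complex measure on $\Gamma_X$ with exponential tails. If
$\int KG\,d\sigma=0$ for all $G\in\FF$, then $\sigma=0$.
\end{lem}

\begin{pf}
By \eqref{poly}, dominated convergence and Lemma~\ref{approx}, we have
$\int KG\,d\sigma=0$ for all $G\in\Bbs$. Take a compact $\Lambda$ and a Borel set
$B\subset\Gamma_\Lambda^{(m)}$, and let $N$ be as above. Let $\nu$ be the image
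of the measure $K\one_B\cdot\sigma$ under $\gamma\mapsto|\gamma\cap\Lambda|$. It
has exponential tails, and its moments are
$\int K(\one_B\star N^{\star j})\,d\sigma=0$. Hence $\nu=0$ by (U). When
$|\gamma\cap\Lambda|=m$, we have $K\one_B(\gamma)=\one_B(\gamma\cap\Lambda)$, and
therefore
\[
\sigma(\{\gamma:\gamma\cap\Lambda\in B\})=\nu(\{m\})=0 .
\]
Summing over $m$, we get the same for every Borel $B\subset\Gamma_\Lambda$. These
events form an algebra generating ${\mathcal B}(\Gamma_X)$, so $\sigma=0$.
\end{pf}

\begin{thm}\label{th1}
If $\rho$ satisfies {\rm(A1)}, {\rm(A2$'$)} and {\rm(A3)}, then it is the
correlation measure of exactly one probability measure $\mu$ on $\Gamma_X$.
\end{thm}

\begin{pf}
By \eqref{tails} and Lemma~\ref{uniq}, two probability measures on $\Gamma_X$
coincide if they have a common correlation measure which is at most $\rho$. This
proves uniqueness. It also shows that, for compact $\Lambda\subset\Lambda'$, the
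image of $\mu_{\Lambda'}$ under $\gamma\mapsto\gamma\cap\Lambda$ is
$\mu_\Lambda$: both have as correlation measure the restriction of $\rho$ to
$\Gamma_\Lambda$.

Choose compact sets $\varnothing=\Lambda_0\subset\Lambda_1\subset\dotsb$ whose
interiors cover $X$. As a measurable space, $\Gamma_X$ is the product of the
standard Borel spaces $\Gamma_{\Lambda_j\setminus\Lambda_{j-1}}$, $j\ge1$, and
$\Gamma_{\Lambda_j}$ is the product of the first $j$ of them. Kolmogorov's
theorem gives a probability measure $\mu$ on $\Gamma_X$ with the marginals
$\mu_{\Lambda_j}$. By Proposition~\ref{local}, \eqref{corr} holds for $G\ge0$
vanishing outside some $\Gamma_{\Lambda_j}$, and hence for all $G\ge0$ by
monotone convergence.
\end{pf}

We now recall the objects in the spectral representation of \cite{BKKL}. The
Hilbert space $\Hr$ is obtained from $\FF$ and the form
$(G,H)\mapsto\rho(G\star\overline H)$ by factoring out the null vectors and
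completing. Write $\widehat G$ for the class of $G$. For $\fii\in\D$, the
operator $A_\fii$ is given by
\[
A_\fii\widehat G:=\widehat{\fii\star G},\qquad G\in\FF;
\]
the proof below shows that it is well defined. The dual $\D'$ of $\D$ carries the
cylinder $\sigma$-algebra. The standard identification
$\gamma=\sum_{x\in\gamma}\delta_x$ makes $\Gamma_X$ a measurable subset of $\D'$
with trace $\sigma$-algebra ${\mathcal B}(\Gamma_X)$. Thus $\mu$ is also a
measure on $\D'$, and $L^2(\D',\mu)=L^2(\Gamma_X,\mu)$. Finally, the Wick powers
of $\omega\in\D'$ are the symmetric distributions determined by
$\wick{\omega}{0}=1$, $\wick{\omega}{1}=\omega$ and
\begin{multline}\label{wick}
(n+1)\la\fii^{\otimes(n+1)},\wick{\omega}{(n+1)}\ra\\
=\la\fii,\omega\ra\la\fii^{\otimes n},\wick{\omega}{n}\ra
-n\la\fii^2\ho\fii^{\otimes(n-1)},\wick{\omega}{n}\ra,\qquad\fii\in\D.
\end{multline}

\begin{thm}\label{th2}
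Let $\rho$ satisfy {\rm(A1)}, {\rm(A2$'$)} and {\rm(A3)}, and let $\mu$ be the
measure from Theorem~{\rm\ref{th1}}.

{\rm1)} The map $\widehat G\mapsto KG$ extends to a unitary operator
$K\colon\Hr\to L^2(\D',\mu)$, and
\begin{equation}\label{fourier}
KG(\gamma)=\sum_{n\ge0}\la G^{(n)},\wick{\gamma}{n}\ra,\qquad
G\in\FF,\ \gamma\in\Gamma_X.
\end{equation}

{\rm2)} Each $A_\fii$ is essentially selfadjoint, and $K$ carries its closure
$A_\fii^\sim$ to the operator $M_\fii$ of multiplication by $\la\fii,\cdot\ra$.
In particular, the resolutions of the identity of the operators $A_\fii^\sim$
commute.

{\rm3)} Let $\mu'$ be any probability measure on $\D'$ admitting a unitary
$\Hr\to L^2(\D',\mu')$ that sends $\widehat\Omega$ to $1$ and each $A_\fii^\sim$
to multiplication by $\la\fii,\cdot\ra$. Then $\mu'=\mu$. In particular,
$\mu'(\Gamma_X)=1$.
\end{thm}

\begin{pf}
By \eqref{mult} and Theorem~\ref{th1},
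\[
\rho(G\star\overline H)=\int KG\cdot\overline{KH}\,d\mu,\qquad
K(\fii\star G)=\la\fii,\cdot\ra\,KG .
\]
Hence $\widehat G\mapsto KG$ is a well-defined isometry onto the subspace
${\mathcal P}:=K(\FF)$ of $L^2(\mu)$. This subspace is invariant under $M_\fii$,
and $A_\fii$ is well defined and corresponds to the restriction of $M_\fii$ to
${\mathcal P}$.

Fix a sign, and let $f\in L^2(\mu)$ be orthogonal to
$(M_\fii\pm i){\mathcal P}$. The measure
$\sigma:=(\la\fii,\cdot\ra\pm i)\overline f\,\mu$ has exponential tails by
\eqref{poly}, \eqref{tails} and the Cauchy--Schwarz inequality, and it
annihilates ${\mathcal P}$. Lemma~\ref{uniq} gives $\sigma=0$, so $f=0$. Thus
both spaces $(M_\fii\pm i){\mathcal P}$ are dense in $L^2(\mu)$. They lie in
${\mathcal P}$, so ${\mathcal P}$ is dense and $K$ is unitary. A densely defined
symmetric operator $S$ is essentially selfadjoint if both $S\pm i$ have dense
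range \cite[Corollary to Theorem~VIII.3]{RS}. Hence the restriction of $M_\fii$
to ${\mathcal P}$ is essentially selfadjoint, and its closure is its selfadjoint
extension $M_\fii$. This proves 2).

The definition of $\star$ gives
\[
\fii\star\fii^{\otimes n}
=(n+1)\fii^{\otimes(n+1)}+n\,\fii^2\ho\fii^{\otimes(n-1)}.
\]
Applying $K$, we see that the symmetric distributions
$G^{(n)}\mapsto KG^{(n)}(\gamma)$ satisfy \eqref{wick} with $\omega=\gamma$. For
$n=0,1$ they equal $1$ and $\gamma$. So they are the Wick powers of $\gamma$,
which proves \eqref{fourier} and completes 1).

In 3), the characteristic functionals of $\mu$ and $\mu'$ both equal
$\fii\mapsto(e^{iA_\fii^\sim}\widehat\Omega,\widehat\Omega)_{\Hr}$. Hence the two
measures agree on the cylinder $\sigma$-algebra.
\end{pf}

\begin{rem}{\rm
Parts 1) and 2) contain Lemma~2 and Theorem~1 of \cite{BKKL}. Part 3) gives
Theorem~2 of \cite{BKKL} without its assumption (A4), which asks that every
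compact set be covered by finitely many relatively compact open sets $U$ with
$\rho(\Gamma_U^{(n)})\le(2+\eps)^{-n}$ for some $\eps>0$ and all $n\in\N$. That
assumption does not follow from the others. For example, it fails for
$\rho=\delta_\varnothing+\delta_{\{x\}}$, the correlation measure of one fixed
point $x$.}
\end{rem}

\begin{rem}{\rm
The smooth structure of $X$ enters the proof of Theorem~\ref{th1} only through
Lemma~\ref{approx}. If (A3) is assumed for all $G\in\Bbs$, the same proof, with
$\Bbs$ in place of $\FF$, applies to every locally compact, second countable
Hausdorff space $X$.}
\end{rem}

\end{document}
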